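\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ddt}{\frac{d}{dt}}

\title{A short proof of the phase transition in the\\ temporal stochastic block model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the temporal stochastic block model, the edges of a random graph with communities are put in a random order, and an infection travels only along increasing paths. For degrees of order $\log n$, Burova, Lugosi and Perarnau showed that the set reached from a vertex undergoes a phase transition when a Perron eigenvalue $\theta$ crosses $1$, and they found the share of each community in this set when $\theta<1$. We give a short, elementary proof of their theorem, which consists of differentiating four expectations with respect to time. It uses no path counting, auxiliary graph, urn, branching process or layering. It also shows that for $\theta\le1$ the logarithm of the size of the reachable set is $\theta\log n+O_p(1)$.
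\end{abstract}

\section{Introduction}

\subsection{Motivation, notation and context}

A disease or a piece of news can travel along a chain of contacts only if those contacts happen in the right order. A \emph{temporal graph} $(G,\pi)$ records this order: it is a graph $G$ together with a linear ordering $\pi$ of its edges. A path is \emph{increasing} if it traverses its edges in the order given by $\pi$. The \emph{reachable set} $B_{(G,\pi)}(v)$ consists of $v$ and the endpoints of all increasing paths that start at $v$. These are the individuals who are eventually infected if $v$ is the first.

Limits are taken as $n\to\infty$. An event holds \emph{with high probability} (whp) if its probability tends to $1$. We write $\xi_n\sim_p c_n$ if $\xi_n/c_n\to1$ in probability, and $O_p(1)$ for a tight sequence of random variables.

For the Erd\H os--R\'enyi graph with randomly ordered edges, Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ} proved that one given vertex starts to reach another at edge probability $\log n/n$. Broutin, Kam\v cev and Lugosi \cite{BKL} embedded a random recursive tree in the reachable set, and showed that this set has $n^{c+o(1)}$ vertices whp at edge probability $c\log n/n$ with $c\le 1$. Burova, Lugosi and Perarnau \cite{BLP} treated the stochastic block model, in which the chance of a contact depends on the communities of the two individuals. Burova and Calvillo \cite{BC} then passed to continuous positive kernels, using the main theorem of \cite{BLP} as an input. Our purpose is to give a simpler proof of that theorem.

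\subsection{Main results}

\paragraph{Formal definition of the model.}
Fix an integer $k\ge1$, positive numbers $a_1,\dots,a_k$ with sum $1$, and a symmetric non-negative $k\times k$ matrix $\lambda=(\lambda_{ij})$. Split $V=[n]$ into blocks $V_1,\dots,V_k$ with $|V_i|\in\{\lfloor a_in\rfloor,\lceil a_in\rceil\}$, and let $\sigma(u)$ be the index of the block containing $u$. As in \cite{BLP}, we assume that
\begin{enumerate}[label=(\alph*)]
\item $\lambda$ is irreducible: for all $i,j$ there is $m\ge1$ with $(\lambda^m)_{ij}>0$;
\item each pair $uw$ is an edge of $G$ with probability $\lambda_{\sigma(u)\sigma(w)}\log n/n$, independently of all other pairs.
\end{enumerate}
Given $G$, the ordering $\pi$ is uniformly random.

Define the matrix $\Lambda$ by $\Lambda_{ij}=a_i\lambda_{ij}$. It is non-negative and irreducible. By the Perron--Frobenius theorem \cite[Theorem 8.4.4]{HJ}, its spectral radius $\theta$ is positive and is an algebraically simple eigenvalue, with strictly positive right and left eigenvectors. We call these $\nu$ and $\ell$, normalized so that
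\[
\Lambda\nu=\theta\nu,\quad \sum_i\nu_i=1,\qquad\qquad \ell^T\Lambda=\theta\ell^T,\quad \max_i\ell_i=1.
\]
The vector $\nu$ is denoted by $\theta x_\theta$ in \cite{BLP}.

\begin{theorem}[Reachability from a vertex; {\cite[Theorem 1.1]{BLP}}]\label{thm:main}
Assume \textup{(a)} and \textup{(b)}, let $v\in V$, and write $B=B_{(G,\pi)}(v)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\theta>1$, then $|B|\sim_p n$.
\item If $\theta<1$, then for every $\epsilon>0$, whp $n^{(1-\epsilon)\theta}\le|B|\le n^{(1+\epsilon)\theta}$. Furthermore,
\[
\frac{|B\cap V_i|}{|B|}\sim_p\nu_i\qquad\text{for every } i\in[k].
\]
\end{enumerate}
\end{theorem}

In \cite{BLP}, the upper bound comes from counting increasing paths. For the rest of (ii), the model is coupled with a multigraph with exponential labels, whose exploration is regularized and then analyzed through a limit theorem for P\'olya urns \cite{J04} and a tail bound for sums of exponential variables. Part (i) is obtained by cutting the graph into layers and intersecting forward and backward reachable sets.

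We work in the original model throughout, and look only at the law of the infected set at one time. Deleting a single edge shows how this law changes with time (Lemma~\ref{lem:forward}), and we apply the resulting formula to four functions. The main point is that the lower bound on the size needs no concentration inequality. We bound the \emph{mean} of the size from above and the \emph{mean of its logarithm} from below, and the two bounds together determine the size up to a constant factor.

To state this, we attach times to the edges, in the manner of \cite{CRRZ,BLP}. Put $L=\log n$. Give the pairs $uw$ independent labels $\tau_{uw}$, uniform on $(0,n/\lambda_{\sigma(u)\sigma(w)})$, with $\tau_{uw}=\infty$ if $\lambda_{\sigma(u)\sigma(w)}=0$. Keep the pairs with label at most $L$ and order them by label. The resulting graph satisfies (b). Given the graph, the labels of its edges are independent and uniform on $(0,L)$, so we have constructed $(G,\pi)$. For $0\le t\le L$, let $I(t)$ be the set of vertices reached from $v$ by increasing paths whose labels are all at most $t$, and let $N(t)=|I(t)|$. Thus $I(0)=\{v\}$, the sets $I(t)$ increase with $t$, and $I(L)=B$.

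\begin{proposition}\label{prop:size}
Assume \textup{(a)} and \textup{(b)}, and let $t_*=\min\{L,L/\theta\}$. There is a constant $C$, depending only on $(a_i)$ and $\lambda$, such that for all large $n$,
\[
\bE\,\bigl|\log N(t)-\theta t\bigr|\le C\qquad\text{for all } 0\le t\le t_*.
\]
In particular, if $\theta\le1$ then $\log|B|=\theta\log n+O_p(1)$.
\end{proposition}

\begin{remark}
Several ideas below are borrowed. Computing a derivative by removing one edge is the device behind Russo's formula \cite{R}. Studying a jump process through the drift of test functions is standard; see \cite{DN}. Projecting the population on left eigenvectors is classical for multitype branching processes and urns \cite{A,J04}, and such processes were applied to the related problem of first passage percolation on inhomogeneous graphs in \cite{KK}. The function $\log y-1/y$ in Section~\ref{sec:size} stands in for the harmonic sums that measure time in one-type spreading processes \cite{J99,CRRZ}. None of the results of these papers is used: we rely only on the Perron--Frobenius theorem and the diagonalization of symmetric matrices.
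\end{remark}

\subsection{Outline of the paper}

Section~\ref{sec:first} derives the formula for derivatives and bounds the mean of $N(t)$. Section~\ref{sec:reach} proves Proposition~\ref{prop:size}, and then Theorem~\ref{thm:main} in the subcritical and supercritical regimes. Section~\ref{sec:discussion} comments on sparser graphs and on what is left open.

\section{First moment method}\label{sec:first}

Let $X(t)\in\bR^k$ have coordinates $X_i(t)=|I(t)\cap V_i|$, and set $Y(t)=\ell\cdot X(t)$. Then
\[
(\min_i\ell_i)\,N(t)\le Y(t)\le N(t).
\]
We omit the argument $t$ when it is clear, and write $b_1,\dots,b_k$ for the standard basis of $\bR^k$. Constants implicit in $O(\cdot)$ are deterministic and, unless stated otherwise, do not depend on $n$, $t$ or $v$. We take $n$ so large that $\lambda_{ij}L/n\le1/2$ for all $i,j$.

\begin{lemma}\label{lem:forward}
For $0\le t<L$ there are random variables $r_1(t),\dots,r_k(t)\ge0$ satisfying
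\begin{equation}\label{eq:rates}
r_i=\Bigl(a_i-\frac{X_i}{n}\Bigr)(\lambda X)_i+O\Bigl(\frac{NL}{n}\Bigr)
\end{equation}
with the following property. For every real function $F$ on $\mathbb{Z}_{\ge0}^k\setminus\{0\}$, the map $t\mapsto\bE F(X(t))$ is Lipschitz on $[0,L]$, and for almost every $t$,
\begin{equation}\label{eq:forward}
\ddt\,\bE F(X)=\bE\sum_{i=1}^k r_i\,\bigl(F(X+b_i)-F(X)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $0\le t<t+h\le L$, a set $S$ with $\bP[I(t)=S]>0$, and vertices $u\in S$, $w\notin S$. Write $p=\lambda_{\sigma(u)\sigma(w)}/n$. Define $I'$ in the same way as $I(t)$, but with the pair $uw$ deleted, so that $I'$ is independent of $\tau_{uw}$. If $\tau_{uw}>t$ or $w\notin I(t)$, then no increasing path from $v$ with labels at most $t$ uses $uw$, and so $I'=I(t)$. Therefore
\begin{gather*}
(1-pt)\,\bP[I'=S]\le\bP[I(t)=S]\le\bP[I'=S],\\
\bP\bigl[I(t)=S,\ t<\tau_{uw}\le t+h\bigr]=ph\,\bP[I'=S].
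\end{gather*}
Dividing, we get
\[
\bP\bigl[t<\tau_{uw}\le t+h\bigm| I(t)=S\bigr]=h\rho_{uw},\qquad\text{where } p\le\rho_{uw}\le\frac{p}{1-pt}
\]
and $\rho_{uw}=\rho_{uw}(t,S)$ does not depend on $h$. On the event $I(t)=S$, define
\[
r_i(t)=\sum_{u\in S}\ \sum_{w\in V_i\setminus S}\rho_{uw}=\Bigl(1+O\Bigl(\frac Ln\Bigr)\Bigr)\frac{|V_i|-X_i}{n}\,(\lambda X)_i.
\]
Since $|V_i|=a_in+O(1)$ and $(\lambda X)_i=O(N)$, this gives \eqref{eq:rates}.

Now keep $n$ and $F$ fixed, and let constants depend on them. With probability $1-O(h^2)$, at most one label falls in $(t,t+h]$. In that case $I(t+h)=I(t)\cup\{w\}$ if such a label belongs to a pair $uw$ with $u\in I(t)$ and $w\notin I(t)$, and $I(t+h)=I(t)$ otherwise. As $X$ takes finitely many values, it follows that
\[
\bE F(X(t+h))-\bE F(X(t))=h\,\bE\sum_{i=1}^k r_i(t)\bigl(F(X(t)+b_i)-F(X(t))\bigr)+O(h^2),
\]
uniformly in $t$. This proves both the Lipschitz property and \eqref{eq:forward}.
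\end{proof}

Because $a_i(\lambda X)_i=(\Lambda X)_i$ and $0\le X_i(\lambda X)_i=O(N^2)$, formula \eqref{eq:rates} implies
\begin{equation}\label{eq:linear}
r_i\le(\Lambda X)_i+O\Bigl(\frac{NL}{n}\Bigr)\qquad\text{and}\qquad r_i=(\Lambda X)_i+O\Bigl(\frac{N(N+L)}{n}\Bigr).
\end{equation}
Take $F(x)=\ell\cdot x$ in \eqref{eq:forward}. The first estimate in \eqref{eq:linear} and the identity $\ell\cdot\Lambda X=\theta Y$ give $\ddt\bE Y\le(\theta+O(L/n))\,\bE Y$. Since $Y(0)\le1$ and $L^2/n\to0$, we obtain
\begin{equation}\label{eq:mean}
\bE N(t)=O(\bE Y(t))=O(e^{\theta t})\qquad\text{for } 0\le t\le L.
\end{equation}

\section{Reachability from a vertex}\label{sec:reach}

\subsection{Proof of Proposition \ref{prop:size}}\label{sec:size}

Let $H(y)=\log y-1/y$. For $y>0$ and $0\le s\le1$, the inequality $\log(1+s/y)\ge s/(y+s)$ gives
\[
H(y+s)-H(y)\ge\frac{s}{y+s}+\frac{s}{y(y+s)}=\frac sy\cdot\frac{y+1}{y+s}\ge\frac sy.
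\]
Take $F(x)=H(\ell\cdot x)$ in \eqref{eq:forward}, and recall that $r_i\ge0$ and $\ell_i\le1$. By the second estimate in \eqref{eq:linear}, and then by \eqref{eq:mean},
\[
\ddt\,\bE H(Y)\ge\bE\Bigl[\frac1Y\sum_i\ell_ir_i\Bigr]=\theta+O\Bigl(\frac{\bE N+L}{n}\Bigr)=\theta+O\Bigl(\frac{e^{\theta t}+L}{n}\Bigr).
\]
The integral of the error term over $[0,t_*]$ is $O(1)$, because $e^{\theta t_*}\le n$. Also $H(Y(0))=O(1)$ and $\log N\ge H(Y)$. Hence
\begin{equation}\label{eq:logmean}
\bE\log N(t)\ge\theta t-O(1)\qquad\text{for }0\le t\le t_*.
\end{equation}
Finally, $|\log z|\le2z-\log z$ for every $z>0$. Put $z=N(t)e^{-\theta t}$ and take expectations. By \eqref{eq:mean} and \eqref{eq:logmean}, the right-hand side has expectation at most a constant. For $\theta\le1$ we have $t_*=L$, so the last assertion follows from Markov's inequality. \qed

\subsection{Proof of Theorem \ref{thm:main}}

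\paragraph{Subcritical regime $\theta<1$.}
The bounds on $|B|$ follow from $\log|B|=\theta\log n+O_p(1)$, so only the proportions remain.

With $D=\mathrm{diag}(a_1,\dots,a_k)$, the matrix $D^{-1/2}\Lambda D^{1/2}=D^{1/2}\lambda D^{1/2}$ is symmetric. Hence $\ell$ can be completed to a basis of $\bR^k$ by $k-1$ left eigenvectors of $\Lambda$, whose eigenvalues are real and smaller than $\theta$. Let $f$ be one of them, with eigenvalue $\mu$. Then $\mu f\cdot\nu=f\cdot\Lambda\nu=\theta f\cdot\nu$, so $f\cdot\nu=0$. These $k-1$ vectors therefore span the hyperplane $\nu^\perp$. Writing $\one=(1,\dots,1)^T$, we have
\[
\frac{X_i}{N}-\nu_i=\frac{(b_i-\nu_i\one)\cdot X}{N}\qquad\text{and}\qquad b_i-\nu_i\one\in\nu^\perp.
\]
Since $\nu_i>0$ and $Y\le N$, it is enough to prove, for each such $f$, that
\[
\bE\,Q(L)^2\to0,\qquad\text{where } Q=\frac{f\cdot X}{Y}.
\]

Note that $Q=O(1)$. Replacing $X$ by $X+b_i$ changes $Q$ by $(f_i-Q\ell_i)/(Y+\ell_i)$, and so it changes $Q^2$ by
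\[
\frac{2Q\,(f_i-Q\ell_i)}{Y}+O\Bigl(\frac1{N^2}\Bigr).
\]
Moreover, $\sum_i(\Lambda X)_i(f_i-Q\ell_i)=\mu f\cdot X-\theta QY=-(\theta-\mu)QY$. Take $F(x)=(f\cdot x/\ell\cdot x)^2$ in \eqref{eq:forward}. Using $r_i=O(N)$ and the second estimate in \eqref{eq:linear}, we get
\[
\ddt\,\bE Q^2=-2(\theta-\mu)\,\bE Q^2+O\Bigl(\bE\Bigl[\frac1N\Bigr]+\frac{\bE N+L}{n}\Bigr).
\]
On $[L/2,L]$, the error term is at most some $\eta_n\to0$. Indeed, $\bE N(t)=O(n^\theta)=o(n)$ by \eqref{eq:mean}, and $\bE[1/N(t)]\le\bE[1/N(L/2)]\to0$ because $N(L/2)\to\infty$ in probability by Proposition~\ref{prop:size}. Integrating over $[L/2,L]$ gives
\[
\bE\,Q(L)^2\le e^{-(\theta-\mu)L}\,\bE\,Q(L/2)^2+\frac{\eta_n}{2(\theta-\mu)}\to0,
\]
which proves (ii).

\paragraph{Supercritical regime $\theta>1$.}
Now $t_*=L/\theta<L$. Fix $0<\delta<\epsilon<1/2$. By Proposition~\ref{prop:size} and Markov's inequality,
\begin{equation}\label{eq:start}
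\bP[N(t_*)<\delta n]\le\frac{C}{\log(1/\delta)}.
\end{equation}
We show that the remaining time suffices to go from $\delta n$ to $(1-\delta)n$ vertices. On the box $K=\prod_i[0,a_i]$, consider the sum of non-negative terms
\[
g(y)=\sum_{i,j}(a_i-y_i)\lambda_{ij}y_j.
\]
If $g(y)=0$ and $y_j>0$, then $y_i=a_i>0$ for every $i$ with $\lambda_{ij}>0$. By irreducibility, the only zeros of $g$ in $K$ are thus $0$ and $(a_1,\dots,a_k)$. By compactness, there is $c=c(\delta)>0$ such that $g(y)\ge2c$ for all $y\in K$ with $\delta/2\le\sum_iy_i\le1-\delta$.

Apply this to $y_i=\min\{X_i/n,a_i\}=X_i/n+O(1/n)$. By \eqref{eq:rates}, for large $n$,
\[
\sum_ir_i=n\,g(y)+O(L)\ge cn\qquad\text{whenever }\delta n\le N\le(1-\delta)n.
\]
Let $A$ be the event that $N(t_*)\ge\delta n$ and $N(L)\le(1-\delta)n$. On $A$, we have $\delta n\le N(t)\le(1-\delta)n$ for all $t\in[t_*,L]$. Taking $F(x)=\one\cdot x$ in \eqref{eq:forward} therefore gives
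\[
n\ge\bE N(L)-\bE N(t_*)=\int_{t_*}^L\bE\sum_ir_i(t)\,dt\ge(L-t_*)\,cn\,\bP[A].
\]
As $L-t_*\to\infty$, this forces $\bP[A]\to0$. Together with \eqref{eq:start}, it yields
\[
\limsup_{n\to\infty}\bP\bigl[|B|\le(1-\epsilon)n\bigr]\le\frac{C}{\log(1/\delta)}.
\]
Letting $\delta\to0$ proves (i). \qed

\section{Discussion}\label{sec:discussion}

\subsection{A variation of the model}

Suppose that the edge probabilities are $\lambda_{ij}\omega_n/n$, where $\omega_n\to\infty$ and $\omega_n=o(\log n)$. The reachable set is then distributed as $I(\omega_n)$, so by Proposition~\ref{prop:size} the logarithm of its size is $\theta\omega_n+O_p(1)$. Integrating the equation for $\bE Q^2$ over $[\omega_n/2,\omega_n]$, where $\bE N=o(n)$ whatever the value of $\theta$, shows that the proportions again converge to $\nu$ in probability. This recovers the statements on size and composition in \cite[Proposition 1.5]{BLP}.

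\subsection{Related open problems}

\begin{enumerate}
\item \emph{The critical point.} The case $\theta=1$ is posed as a problem in \cite{BLP}. Proposition~\ref{prop:size} gives the order of magnitude there, since it shows that $n/|B|$ is tight. We have not determined the limiting law of $|B|/n$.

\item \emph{Structure of the reachable set.} The constructions of \cite{BLP} also describe a nearly spanning tree of $B$ in the subcritical regime, and the lengths of extremal increasing paths. These separate results are not reproved here. It would be interesting to obtain the path lengths from test functions that also record the depth of each infected vertex.
\end{enumerate}

\end{document}
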